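\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\EE{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrA{{\mathcal A}}
\def\scrB{{\mathcal B}}
\def\scrC{{\mathcal C}}
\def\scrD{{\mathcal D}}
\def\scrE{{\mathcal E}}
\def\scrF{{\mathcal F}}
\def\scrG{{\mathcal G}}
\def\scrK{{\mathcal K}}
\def\scrW{{\mathcal W}}
\def\scrX{{\mathcal X}}
\def\scrY{{\mathcal Y}}
\def\one{{\mathbf 1}}
\def\e{\mathrm{e}}
\def\vol{\operatorname{vol}}
\def\Cov{\operatorname{Cov}}
\def\TV{\operatorname{TV}}

\title[Poisson and Gaussian laws for horocycle flows]{Poisson and Gaussian laws for extreme events of horocycle flows}
\author{Claude}
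\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an exponential limit law for the closest approach of a horocycle to a given point, on every hyperbolic surface of finite area, compact or not. Distances are weighted by time, on the scale of the logarithm law. The method gives Weibull and Gumbel laws for the closest approach and the cusp excursions of every connected unipotent group on a hyperbolic manifold of finite volume and any dimension. We also prove a central limit theorem for the visits of a horocycle to a disc shrinking at the critical rate. The proofs need no renormalisation of the targets and no correlations of order greater than two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

The extreme events of geodesic flows in negative curvature resemble those of independent random variables. Sullivan's logarithm law \cite{Sullivan} gives the depth of the deepest cusp excursion to leading order. The fluctuations are governed by Poisson and Gumbel laws \cite{Pollicott,DFL}, whose prototype is Galambos' theorem on the largest digit of a continued fraction \cite{Galambos}. The proofs of such laws rely on rapid mixing of all orders.

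Horocycle flows have zero entropy and mix slowly, but they too satisfy logarithm laws. This was shown for cusp excursions by Athreya and Margulis \cite{AM}; see \cite{Yu,Kelmer,KY} for hyperbolic manifolds and other targets. Limit distributions were found by Kirsebom and Mallahi-Karai \cite{KMK} for the modular surface, by Marklof and Pollicott \cite{MP} for all cusped surfaces, and by Marklof, Str\"ombergsson and Yu \cite{MSY} for certain unipotent actions on the space of lattices. In each case a diagonal flow maps the shrinking target to a fixed one and the long orbit to a bounded one, so that the limit law follows from mixing. The extension to more general unipotent actions is raised as a problem in \cite{MSY}.

This renormalisation is unavailable in two basic situations. The first is the approach of a horocycle to a point, which is the natural extreme event on a compact surface. The second is the cusp excursions of a unipotent flow on a hyperbolic manifold of dimension at least three. To our knowledge no limit distribution is known in either. We obtain limit laws in both, for extremes taken relative to the logarithm law.

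Let $G$ be the group of orientation preserving isometries of $\HH^n$, $n\geq2$, and $\Gamma$ a lattice in $G$. Put $\scrY=\Gamma\backslash\HH^n$, with distance $d_\scrY$, and let $\pi:\scrX=\Gamma\backslash G\to\scrY$ be the frame bundle, with invariant probability measure $\mu$. A non-trivial connected unipotent subgroup of $G$ is isomorphic to $\RR^k$ with $1\leq k\leq n-1$. We write $h_s$, $s\in\RR^k$, for its action on $\scrX$ at unit speed, and $m=n-k$ for the codimension of its orbits in $\scrY$. For $n=2$ this is the horocycle flow.

Fix a closed convex cone $\scrC\subset\RR^k$ with non-empty interior. For $1\leq S<T$ put
\begin{equation}
\scrC_{S,T}=\{s\in\scrC: S\leq|s|\leq T\},\qquad L=\log(T/S),
\end{equation}
and define the solid angle $\omega$ by $\int_{\scrC_{S,T}}|s|^{-k}ds=\omega L$. Let $V_m$ be the volume of the unit ball in $\RR^m$. A point of $\scrY$ is \emph{regular} if its lifts have trivial stabiliser in $\Gamma$; on a manifold all points are regular. Throughout, $\lambda$ is a probability measure on $\scrX$ with $\lambda\ll\mu$.

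\begin{thm}\label{thmPoint}
For every regular $y\in\scrY$ and $H>0$,
\begin{equation}
\lim_{L\to\infty}\lambda\Big\{x\in\scrX:\min_{s\in\scrC_{S,T}}|s|^k\,d_\scrY(y,\pi h_sx)^m>\frac HL\Big\}
=\exp\Big(-\frac{\omega V_m H}{\vol\scrY}\Big).
\end{equation}
\end{thm}

For the horocycle flow on any surface of finite area, this says in particular that
\begin{equation}\label{surface}
\lim_{T\to\infty}\lambda\Big\{x\in\scrX:\min_{1\leq s\leq T}s\,d_\scrY(y,\pi h_sx)>\frac H{\log T}\Big\}=\e^{-2H/\vol\scrY}.
\end{equation}

If $\scrY$ is not compact, put
\begin{equation}\label{Cy}
C_y=\lim_{D\to\infty}\e^{(n-1)D}\mu\{x:d_\scrY(y,\pi x)>D\},\qquad
I_j=\int_{\RR^j}\frac{dw}{(1+|w|^2)^{n-1}},
\end{equation}
with $I_0=1$. We will see that $C_y$ exists and is positive.

\begin{thm}\label{thmCusp}
Assume $\scrY$ is not compact. For every $y\in\scrY$ and $H\in\RR$,
\begin{multline}
\lim_{L\to\infty}\lambda\Big\{x\in\scrX:\max_{s\in\scrC_{S,T}}\Big(d_\scrY(y,\pi h_sx)-\frac{k\log|s|}{n-1}\Big)\leq H+\frac{\log L}{n-1}\Big\}\\
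=\exp\Big(-\omega C_y\frac{I_{m-1}}{I_{n-1}}\,\e^{-(n-1)H}\Big).
\end{multline}
\end{thm}

Ergodic integrals of a fixed smooth function along horocycles are in general not asymptotically Gaussian \cite{BF}. Visits to a disc shrinking at the critical rate are.

\begin{thm}\label{thmCLT}
Let $n=2$, $y\in\scrY$ regular and $c>0$. Let $N_T(x)$ be the number of $s\in[1,T]$ at which $d_\scrY(y,\pi h_sx)$ has a local minimum smaller than $c/s$, and put $\Lambda_T=2c\log T/\vol\scrY$. For $x$ distributed according to $\lambda$, the variable $(N_T-\Lambda_T)/\sqrt{\Lambda_T}$ converges in distribution to a standard normal variable as $T\to\infty$.
\end{thm}

\begin{remark}
The ratio $T/S$ in Theorems \ref{thmPoint} and \ref{thmCusp} may grow arbitrarily slowly, but it has to grow. For $n=2$ and unweighted cusp excursions, the limit is the non-Gumbel law of \cite{MP}. We expect Poisson statistics also for the unweighted closest approach, and for unweighted cusp excursions when $k<n-1$, but we have not been able to prove this. Section \ref{secTail} gives bounds for the unweighted closest approach.
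\end{remark}

\begin{remark}
The case $k=n-1$ of Theorem \ref{thmCusp} can be renormalised, and is closely related to the known laws for geodesic excursions and Diophantine approximation \cite{Galambos,Pollicott,DFL,BG,GO}. The interest of the theorem lies in the case $k<n-1$.
\end{remark}

The main idea is to read the orbit from late times to early times. Whether the orbit hits the target long after time $R$ is insensitive to a shift of the initial point along the orbit, even by much more than $R$. The same shift averages out the hits at times of order $R$. Independence of different time scales therefore follows from a variance estimate, which reduces to a lattice point count. Theorem \ref{thmCLT} uses in addition that small isometries act as shears on a thin neighbourhood of a long horocycle. This replaces a fourth moment estimate.

In Section \ref{secSetting} we encode the hits as a point process in $\HH^n$ and state the Poisson limit theorem behind Theorems \ref{thmPoint} and \ref{thmCusp}. Section \ref{secLattice} computes the pair correlation of this process, and Section \ref{secPoisson} proves the Poisson limit. Section \ref{secTail} treats balls of fixed radius, and Section \ref{secCritical} proves Theorem \ref{thmCLT}. The extreme value laws are deduced in Section \ref{secExtreme}.

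\section{Hitting time statistics}\label{secSetting}

Write points of the upper half space $\HH^n$ as $p=(z,\eta)$, where $z=(s,w)\in\RR^k\times\RR^{m-1}$ and $\eta>0$. The volume element is $\eta^{-n}dz\,d\eta$. We choose coordinates so that $\pi(\Gamma g)=\Gamma g(0,0,1)$ and $h_s(\Gamma g)=\Gamma gu_s$, where $u_s$ is the horizontal translation by $(s,0)$. To $x=\Gamma g$ we attach a counting measure $\xi=\xi_x$ on $\HH^n$ in one of two ways.

\emph{The point case.} Let $\tilde y$ be a lift of the regular point $y$, and let $\xi$ count the points of $g^{-1}\Gamma\tilde y$. Then $d_\scrY(y,\pi h_{s'}x)$ is the distance from $(s',0,1)$ to this set. When either side is small,
\begin{equation}\label{local}
d\big((s,w,\eta),(s',0,1)\big)=(1+o(1))\,|(s-s',w,\log\eta)| .
\end{equation}

\emph{The cusp case.} Choose horoball neighbourhoods of the cusps, all at the same distance $\ell_y>0$ from $y$, whose lifts form a family $\scrB$ of disjoint horoballs. If $y'\in\scrY$ lies at depth $D$ in one of these neighbourhoods, then, as in \cite[Section 8]{MP},
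\begin{equation}\label{depth}
d_\scrY(y,y')=\ell_y+D+O(\e^{-D}).
\end{equation}
Indeed, every path from $y$ to $y'$ crosses the boundary of the neighbourhood, and the cross section at depth $D$ has diameter $O(\e^{-D})$. For almost every $x$, each horoball in $g^{-1}\scrB$ is a Euclidean ball, with base point $z=(s,w)$ and diameter $\eta$, say. We identify it with its top $(z,\eta)$, and let $\xi$ count these tops. The signed depth of $(s',0,1)$ in this horoball is
\begin{equation}\label{buse}
\log\frac{\eta}{1+|w|^2+|s-s'|^2}.
\end{equation}
In this case $G$ acts on tops through its action on horoballs.

In both cases $\xi$ is a point process on the probability space $(\scrX,\mu)$, and $\EE$ denotes the expectation with respect to $\mu$. The law of $\xi$ is $G$-invariant, and replacing $x$ by $h_\tau x$ translates $\xi$ by $-\tau$ in the variable $s$. The maps $(z,\eta)\mapsto(az+z_0,a\eta)$ act on tops as they do on points. The intensity measure $\nu=\EE\xi$ is therefore a multiple of the volume:
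\begin{equation}
d\nu=ds\,d\beta(v),\qquad v=(w,\eta),\qquad d\beta=\rho\,\eta^{-n}dw\,d\eta,
\end{equation}
with $0<\rho<\infty$. In the point case, unfolding gives $\rho=1/\vol\scrY$.

We regard $s$ as the time of a hit and $v$ as its impact parameter. At time $R$ the latter is rescaled by
\begin{equation}
\zeta_R(w,\eta)=\begin{cases}(R^kL)^{1/m}\,(w,\log\eta)&\text{in the point case,}\\[2pt]
\big(w,\ \log\eta-\frac1{n-1}\log(R^kL)\big)&\text{in the cusp case.}\end{cases}
\end{equation}

\begin{thm}\label{thmPoisson}
Let $x$ be distributed according to $\lambda$. As $L\to\infty$, the points
\begin{equation}\label{rescaled}
\Big(\frac{\log(|s|/S)}L,\ \zeta_{|s|}(v)\Big),\qquad (s,v)\in\xi_x,\quad s\in\scrC_{S,T},
\end{equation}
converge in distribution to a Poisson process on $[0,1]\times\RR^{m-1}\times\RR$. Its intensity measure is $\rho\omega\,du\,dw\,dt$ in the point case, and $\rho\omega\,\e^{-(n-1)t}du\,dw\,dt$ in the cusp case.
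\end{thm}

The proof is given in Section \ref{secPoisson}. We pass from $\mu$ to $\lambda$ by an argument of Eagleson \cite{Eagleson}.

\begin{lem}\label{lemAC}
Let $F_L$ be uniformly bounded functions on $\scrX$ such that $\EE|F_L\circ h_\tau-F_L|\to0$ for each $\tau\in\RR^k$. Then $\int F_L\,d\lambda-\EE F_L\to0$.
\end{lem}

\begin{proof}
Let $\phi=d\lambda/d\mu$, and let $\phi_R$ be the average of $\phi\circ h_\tau$ over $|\tau|\leq R$. For fixed $R$ the hypothesis gives $\EE[F_L(\phi-\phi_R)]\to0$. The action is ergodic by Moore's theorem, so $\phi_R\to1$ in $\mathrm L^1$ as $R\to\infty$.
\end{proof}

\section{From hitting times to hyperbolic lattice points}\label{secLattice}

Define the pair correlation measure $\alpha$ by $\alpha(F)=\EE\sum_{p\neq p'\in\xi}F(p,p')$. Put $\iota=1$ in the point case and $\iota=0$ in the cusp case, and set
\begin{equation}
q(p,p')=\Big(\frac{|z-z'|^2+\iota(\eta-\eta')^2}{\eta\eta'}\Big)^{1/2}.
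\end{equation}
Thus $q=2\sinh(d/2)$ for two points at distance $d$, and $q=\e^{d/2}$ for two horoballs at distance $d$. There is $q_0>0$ such that $q\geq q_0$ for all pairs of distinct elements of $\xi$.

The group $G$ is transitive on each level set $\{q=\text{const}>0\}$. The coarea formula gives $\nu\otimes\nu=\int_0^\infty m_q\,dq$, with smooth $G$-invariant measures $m_q$ on these level sets. Since $\alpha$ is $G$-invariant too, there is a locally finite measure $\sigma$ on $[q_0,\infty)$ such that
\begin{equation}\label{alpha}
\alpha=\int m_q\,d\sigma(q).
\end{equation}

\begin{lem}\label{lemCount}
As $q\to\infty$ we have $\sigma[0,q]\sim q$. In the point case with $n=2$, there is $\theta\in(0,1)$ such that $\sigma[0,q]=q+O(q^{1-\theta})$.
\end{lem}

\begin{proof}
In the point case, let $N(q)$ be the number of $\gamma\in\Gamma\setminus\{1\}$ with $q(\tilde y,\gamma\tilde y)\leq q$, and let $N_0(q)$ be the $\nu$-measure of the corresponding ball. The set $\{p\in B,\ q(p,p')\leq q\}$ has $\alpha$-measure $\nu(B)N(q)$ and $\nu\otimes\nu$-measure $\nu(B)N_0(q)$. Hence
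\begin{equation}\label{dN}
dN(q)=N_0'(q)\,d\sigma(q).
\end{equation}
The hyperbolic lattice point theorem \cite{LP} states that $N(q)=N_0(q)(1+O(q^{-\theta}))$ for some $\theta\in(0,1)$.

In the cusp case, move a horoball of $\scrB$ over the $\kappa$th cusp to $\{\eta>1\}$. The other horoballs with invariant at most $q$ are those of diameter at least $q^{-2}$. Their base points form a periodic subset of $\RR^{n-1}$, of density $N_\kappa(q)$, say. The corresponding density for $\nu$ is $N_0(q)=\rho q^{2(n-1)}/(n-1)$. So \eqref{dN} holds with $N$ the average of the $N_\kappa$, weighted by the share of each cusp in $\nu$.

After a dilation by $q^2$, the ratio $N_\kappa(q)/N_0(q)$ becomes the mean of $x\mapsto\xi_x(B)/\nu(B)$, with $B=[0,1]^{n-1}\times[1,\infty)$, over the closed horosphere at height $q^{-2}$. This function is bounded, because the horoballs are disjoint, and it is continuous $\mu$-almost everywhere. Expanding closed horospheres equidistribute in $\scrX$, a standard consequence of mixing (see \cite{EM}). Thus $N\sim N_0$.

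In both cases $N_0'(q)$ is asymptotic to a positive multiple of $q^{2n-3}$. For fixed small $\delta>0$, \eqref{dN} therefore gives $\sigma(q,(1+\delta)q]=(1+O(\delta)+o(1))\,\delta q$. This proves the first claim. In the point case with $n=2$ we have $N_0(q)=\pi\rho q^2$, and the second claim follows by partial integration.
\end{proof}

For impact parameters $v,v'$ put
\[
\bar\eta=(\eta\eta')^{1/2},\qquad \Delta^2=|w-w'|^2+\iota(\eta-\eta')^2 .
\]
We call $v$ and $v'$ \emph{close} if $\Delta\leq\bar\eta q_0/2$. For such a pair and $q\geq q_0$, the time difference $r=|s-s'|$ equals $r(q)=(\bar\eta^2q^2-\Delta^2)^{1/2}$. Both $r(q)/(\bar\eta q)$ and $r'(q)/\bar\eta$ lie in $[\frac12,2]$, and tend to $1$ uniformly as $q\to\infty$. Let $\sigma_{v,v'}$ be the image of $r'(q)\,d\sigma(q)$ under $q\mapsto r(q)$. By Lemma \ref{lemCount}, uniformly in close pairs,
\begin{equation}\label{sigmavv}
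\sigma_{v,v'}[0,r]=O(r)\ \text{ for all }r>0,\qquad \sigma_{v,v'}[0,r]\sim r\ \text{ as }r/\bar\eta\to\infty .
\end{equation}

Suppose that every impact parameter in the support of $f$ is close to every one in the support of $f'$. Polar coordinates for $s'-s$ turn \eqref{alpha} into
\begin{equation}\label{pair}
\alpha(f\otimes f')=\iint\Big(\int_0^\infty\Theta_{v,v'}(r)\,d\sigma_{v,v'}(r)\Big)d\beta(v)\,d\beta(v'),
\end{equation}
where
\[
\Theta_{v,v'}(r)=r^{k-1}\int_{|e|=1}\int_{\RR^k}f(s,v)f'(s+re,v')\,ds\,de .
\]
Replacing $d\sigma_{v,v'}$ by $dr$ in \eqref{pair} gives $\nu(f)\nu(f')$. The estimates that follow are uniform in the sets of impact parameters, however thin these are. Let $\scrD_R=\{s\in\RR^k:|s|\leq R\}$.

\begin{prop}\label{propPair}
Let $B,B'$ be Borel sets of finite $\beta$-measure, such that any two elements of $B\cup B'$ are close.
\begin{enumerate}
\item[(i)] For $A\subset\scrD_R$,
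\[
\alpha\big((A\times B)\times(\scrD_R\times B')\big)=O\big(\nu(A\times B)\,\nu(\scrD_R\times B')\big).
\]
\item[(ii)] For a fixed convex body $\scrD\subset\RR^k$, as $R/\sup_B\eta\to\infty$,
\[
\alpha\big((R\scrD\times B)^2\big)=(1+o(1))\,\nu(R\scrD\times B)^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (i), $\Theta_{v,v'}$ is $O(R^{k-1}|A|)$ and vanishes for $r>2R$, so the first part of \eqref{sigmavv} applies. In (ii), $\Theta_{v,v'}(r)=R^{2k-1}\Theta(r/R)$ for a fixed continuous function $\Theta$ of compact support in $[0,\infty)$. By \eqref{sigmavv}, the measures $R^{-1}\sigma_{v,v'}(R\,\cdot\,)$ converge vaguely to Lebesgue measure on $[0,\infty)$, uniformly in $v,v'\in B$.
\end{proof}

\section{From pair correlation to Poisson statistics}\label{secPoisson}

We now prove Theorem \ref{thmPoisson}. Divide $\scrC_{S,T}$ into $J=\lceil L^{3/2}\rceil$ shells
\[
A_j=\{s\in\scrC:R_j\leq|s|<R_{j+1}\},\qquad R_j=S\e^{jL/J},\qquad 0\leq j<J,
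\]
so that $|A_j|\sim\omega R_j^kL/J$. Fix a cube $\scrK\subset\RR^m$. We consider sets
\[
W=\bigcup_jW_j,\qquad W_j=A_j\times B_j,
\]
with arbitrary Borel sets $B_j\subset\zeta_{R_j}^{-1}\scrK$. All estimates below are uniform in $S$, $j$ and the $B_j$. In both cases,
\begin{equation}\label{sizes}
\beta(B_j)=O\Big(\frac1{R_j^kL}\Big),\qquad\nu(W_j)=O\Big(\frac1J\Big),\qquad\sup_{B_j}\eta=O(R_jL^{1/k}).
\end{equation}
For large $L$, any two elements of $\bigcup_jB_j$ are close. Indeed, $\Delta\to0$ and $\bar\eta\to1$ in the point case, while $\Delta=O(1)$ and $\bar\eta\to\infty$ in the cusp case.

\begin{prop}\label{propVoid}
As $L\to\infty$, we have $\mu\{\xi(W)=0\}=\e^{-\nu(W)}+o(1)$.
\end{prop}

\begin{proof}
Let $F_j$ be the indicator of the event that $\xi(W_i)=0$ for all $i>j$. We claim that
\begin{equation}\label{key}
\EE[F_j\,\xi(W_j)]=\nu(W_j)\,\EE F_j+o(1/J).
\end{equation}
Put $R'=L^{2/k}R_j$. Call an index $i\geq j$ \emph{near} if $R_i\leq LR'$, and \emph{far} otherwise. There are $O(L^{1/2}\log L)$ near indices. Proposition \ref{propPair}(i) with $R=R_{i+1}$ gives $\alpha(W_j\times W_i)=O(1/(JL))$ for all $i\geq j$. Hence
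\begin{equation}\label{near}
\sum_{i\text{ near}}\nu(W_i)=o(1),\qquad\sum_{i\text{ near}}\alpha(W_j\times W_i)=o(1/J).
\end{equation}
Let $W^*$ be the union of the far $W_i$. By \eqref{near}, we may replace $F_j$ on both sides of \eqref{key} by $F^*=\one(\xi(W^*)=0)$.

Define $W^+$ and $W^-$ by replacing each far $A_i$ in $W^*$ by its outer and inner $R'$-neighbourhood, respectively. Then
\[
W^-\subset W^*+\tau\subset W^+\qquad(|\tau|\leq R'),
\]
where the translation acts on $s$. Since $A_i$ is a difference of two convex sets, its two neighbourhoods differ in volume by $O(R'R_i^{k-1})$. Each far index thus contributes $O(L^{-2})$ to $\nu(W^+\setminus W^-)$, and the total is $O(L^{-1/2})$. So $F^\pm=\one(\xi(W^\pm)=0)$ satisfy $\EE F^\pm=\EE F^*+o(1)$.

Now translate $W^*$ and $W_j$ together by $\tau$, and average over $\tau\in\scrD_{R'}$. By the invariance of $\mu$,
\begin{equation}\label{sandwich}
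\EE[F^+Z]\leq\EE[F^*\xi(W_j)]\leq\EE[F^-Z],\qquad Z=\frac1{|\scrD_{R'}|}\int_{\scrD_{R'}}\xi(W_j+\tau)\,d\tau .
\end{equation}
The convolution $\one_{A_j}*\one_{\scrD_{R'}}$ differs from $|A_j|\one_{\scrD_{R'}}$ by a relative error $O(R_j/R')$ in $\mathrm L^1$. Therefore
\[
\EE\Big|Z-\frac{|A_j|}{|\scrD_{R'}|}\,\xi(\scrD_{R'}\times B_j)\Big|=o(1/J).
\]
By \eqref{sizes}, the count $\xi(\scrD_{R'}\times B_j)$ has mean $O(L)$, and $R'/\sup_{B_j}\eta\to\infty$. Its variance is $o(L^2)$ by Proposition \ref{propPair}(ii). As $|A_j|/|\scrD_{R'}|=O(1/(JL))$, we obtain $\EE|Z-\nu(W_j)|=o(1/J)$. Together with \eqref{sandwich} this proves \eqref{key}.

For an integer $N\geq0$ we have $|\one(N=0)-1+N|\leq N(N-1)$. So \eqref{key} and \eqref{near} give
\[
\EE F_{j-1}=(1-\nu(W_j))\,\EE F_j+o(1/J).
\]
Iterating from $F_{J-1}=1$ yields $\EE F_{-1}=\prod_j(1-\nu(W_j))+o(1)=\e^{-\nu(W)}+o(1)$.
\end{proof}

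\begin{proof}[Proof of Theorem \ref{thmPoisson}]
For $s\in A_j$, replace the point \eqref{rescaled} by $(j/J,\zeta_{R_j}(v))$. This moves points in compact sets by $o(1)$ and does not affect the limit. The number of modified points in a finite union $\scrA$ of bounded boxes is $\xi(W)$, with $W$ as above. Moreover $\nu(W)$ converges, as a Riemann sum, to the limiting intensity of $\scrA$.

By Kallenberg's criterion \cite{Kal73}, convergence of the means and of the void probabilities of all such $\scrA$ to those of a simple point process implies convergence in distribution. Proposition \ref{propVoid} thus proves the theorem for $\lambda=\mu$.

Finally fix $\tau$. Shells with $R_j\leq L$ contribute $O(L^{-1}\log L)$ in total to $\nu(W\triangle(W+\tau))$, and the others contribute $O_\tau(L^{-2})$ each. Hence $\nu(W\triangle(W+\tau))\to0$, and Lemma \ref{lemAC} applies to any bounded function of finitely many counts $\xi(W)$.
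\end{proof}

\section{Tail bounds}\label{secTail}

For a ball of fixed radius, Proposition \ref{propPair}(ii) says that the pair correlation of the hits is asymptotically that of a Poisson process. This determines the scale of the unweighted closest approach, and its distribution to first order for small $H$.

\begin{prop}
Let $y$ be regular, $H>0$ and $\Lambda=\omega V_mH/(k\vol\scrY)$. As $T\to\infty$, every limit point of
\[
\mu\Big\{x\in\scrX:\ T^k\min_{s\in\scrC,\,|s|\leq T}d_\scrY(y,\pi h_sx)^m>H\Big\}
\]
lies between $1-\Lambda$ and $(1+\Lambda)^{-1}$.
\end{prop}

\begin{proof}
Let $N$ count the points of $\xi$ with $s\in\scrC\cap\scrD_T$ and $T^k|(w,\log\eta)|^m\leq H$. By \eqref{local} and a first moment bound, the event in question differs from $\{N=0\}$ by a set of measure $o(1)$. We have $\EE N\to\Lambda$ and $\EE N^2\to\Lambda+\Lambda^2$. Now use $(\EE N)^2/\EE N^2\leq\mu\{N>0\}\leq\EE N$.
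\end{proof}

\section{Critical targets}\label{secCritical}

This section proves Theorem \ref{thmCLT}. We are in the point case with $n=2$, and write $p=s+\mathrm i\e^t$, so that $d\nu=\rho\e^{-t}ds\,dt$. Fix $t_0>0$ so small that all impact parameters with $|t|\leq t_0$ are close. For these, Lemma \ref{lemCount} and $r'(q)=\bar\eta(1+O(q^{-2}))$ give
\[
\sigma_{v,v'}[0,r]=r+O(r^{1-\theta})\qquad(r>0).
\]
The total variation of $\Theta_{v,v'}$ is at most $\|f(\cdot,t)\|_1\TV f'(\cdot,t')$. Partial integration in \eqref{pair} therefore shows that
\begin{equation}\label{cov}
\Cov\big(\xi(f),\xi(f')\big)=\nu(ff')+O\Big(R^{1-\theta}\,\nu(|f|)\int\TV f'(\cdot,t)\,dt\Big)
\end{equation}
for bounded $f,f'$ supported in $I\times[-t_0,t_0]$, where $I$ is an interval of length $R$.

Put $\kappa=2c\rho\log2$, and from now on let
\[
W_j=\{2^j\leq s<2^{j+1},\ |t|<c/s\},\qquad X_j=\xi(W_j)-\nu(W_j).
\]
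Then $\nu(W_j)=\kappa+O(4^{-j})$. For an integer $b\geq1$ with $c2^{-b}\leq t_0$, define
\[
Y_a=\sum_{ab\leq j<(a+1)b}X_j\qquad(a\geq1).
\]
By \eqref{cov}, $\EE X_iX_j=\delta_{ij}\kappa+O(2^{-\theta j})$ for $b\leq i\leq j$. Hence $\EE Y_a^2=O(b)$, and $\EE Y_a^2\to b\kappa$ as $a\to\infty$.

The next proposition controls the squares $Y_a^2$ without higher moments. The computation of second moments from shear invariance in its proof goes back to Davidson's work on line processes \cite{Davidson}.

\begin{prop}\label{propSquares}
For fixed $b$, the variables $Y_a^2$ are uniformly integrable, and $A^{-1}\sum_{a\leq A}Y_a^2\to b\kappa$ in $\mathrm L^1$ as $A\to\infty$.
\end{prop}

\begin{proof}
Let $\scrG_a$ be the $\sigma$-algebra generated by $Y_1,\dots,Y_a$. Take any sequence of pairs $(a,l)$ with $a>l\to\infty$, and events $\scrE\in\scrG_{a-l}$. Put $j=ab$, and let $\xi^{(j)}$ be the image of $\xi$ under $(s,t)\mapsto(2^{-j}s,2^jt)$. Then $Y_a$ is the centred count of $\xi^{(j)}$ in the fixed set
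\[
\scrW=\{1\leq s<2^b,\ |t|<c/s\}.
\]
The intensities of $\xi^{(j)}$ converge to $d\nu_\infty=\rho\,ds\,dt$, and $\nu_\infty(\scrW)=b\kappa$. Along a subsequence, $(\one_\scrE,\xi^{(j)})$ therefore converges in distribution to some $(\epsilon,\xi_\infty)$. By \eqref{cov} and Fatou's lemma, the count of $\xi_\infty$ in a rectangle, or in $\scrW$, has mean given by $\nu_\infty$ and variance at most equal to its mean.

We claim that the law of $(\epsilon,\xi_\infty)$ is invariant under the shears
\begin{equation}\label{shear}
(s,t)\mapsto(s,\ t+a_0+a_1s)\qquad(a_0,a_1\in\RR),
\end{equation}
acting on $\xi_\infty$ alone. Consider the isometry
\[
g_j(p)=\frac{\exp(a_02^{-j})\,p}{1-\frac12a_14^{-j}p}.
\]
For $|p|=O(2^j)$ it changes $t$ by $a_02^{-j}+a_14^{-j}s+O(4^{-j})$, and $s$ by $O(2^{-j}|p|)$. In the rescaled coordinates it thus converges locally uniformly to \eqref{shear}. The same estimates give $\nu(W_i\triangle g_jW_i)=O(2^{i-j})$ for $i\leq j$. So applying $g_j$ to $\xi$ changes $\one_\scrE$ with probability $O(2^{-(l-1)b})\to0$. The law of $\xi$ is $G$-invariant, and the claim follows.

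Condition on a value of $\epsilon$ of positive probability. The conditional law of $\xi_\infty$ is invariant under \eqref{shear}. By the variance bound, for every interval $I$,
\begin{equation}\label{tall}
\frac{\xi_\infty(I\times[-K,K])}{2K}\to\rho|I|\quad\text{in }\mathrm L^2\text{ as }K\to\infty,
\end{equation}
and this remains true under the conditioning. The conditional intensity is invariant under translations in $t$, so \eqref{tall} shows that it equals $\nu_\infty$.

Next disintegrate the conditional pair correlation measure over $(s,s')$. For $s\neq s'$, the shears with rational $a_0,a_1$ act on $(t,t')$ as a dense group of translations. Off $\{s=s'\}$ the measure is therefore the product of a measure in $(s,s')$ with $dt\,dt'$. Applying \eqref{tall} to two disjoint intervals identifies it there as $\nu_\infty\otimes\nu_\infty$. It follows that $Y=\xi_\infty(\scrW)-b\kappa$ satisfies $\EE[Y^2\mid\epsilon]\geq b\kappa$. Since $\EE Y^2\leq b\kappa$, we conclude that
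\[
\EE[Y^2\mid\epsilon]=b\kappa .
\]

In particular $\EE Y_a^2\to\EE Y^2$, so $Y_a^2$ is uniformly integrable along our subsequence, and $\EE[\one_\scrE(Y_a^2-b\kappa)]\to0$. The original sequence was arbitrary. Hence the variables $U_a=Y_a^2-b\kappa$ are uniformly integrable, and
\begin{equation}\label{mixingale}
\lim_{l\to\infty}\ \sup_{a>l}\ \EE\big|\EE[U_a\mid\scrG_{a-l}]\big|=0 .
\end{equation}
For fixed $l$, the variables $U_a-\EE[U_a\mid\scrG_{a-l}]$ form uniformly integrable martingale differences along each residue class modulo $l$. Their averages tend to zero in $\mathrm L^1$, by truncation and orthogonality. With \eqref{mixingale} this completes the proof.
\end{proof}

\begin{remark}
Shear invariance and Poisson second moments do not by themselves force $\xi_\infty$ to be Poisson, as Kallenberg's random lattices show \cite{Kal77}. This is why the argument does not settle the unweighted problem.
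\end{remark}

\begin{proof}[Proof of Theorem \ref{thmCLT}]
The distance from $s+\mathrm i\e^t$ to $s'+\mathrm i$ has a unique local minimum in $s'$, at $s'=s$, with value $|t|$. So $N_T$ counts the points of $\xi$ in $\{1\leq s\leq T,\ |t|<c/s\}$, apart from an error $O(1)$ from the times at which $c/s$ exceeds the injectivity radius at $y$. For fixed $\tau$ we get $\EE|N_T\circ h_\tau-N_T|=O(1)$. By Lemma \ref{lemAC}, applied to characteristic functions, we may assume $\lambda=\mu$.

Put $J=\lfloor\log_2T\rfloor$ and $A=\lfloor J/b\rfloor-1$. Then $\Lambda_T=\kappa J+O(1)$, and
\[
\EE\Big|N_T-\Lambda_T-\sum_{a\leq A}Y_a\Big|=O(b).
\]
By Proposition \ref{propSquares}, we can let $b=b(J)=o(\sqrt J)$ tend to infinity so slowly that
\begin{equation}\label{slow}
\frac1J\sum_{a\leq A}Y_a^2\to\kappa,\qquad\frac1J\max_{a\leq A}Y_a^2\to0\qquad\text{in }\mathrm L^1 .
\end{equation}

We now use Gordin's method of martingale approximation. Let $\tau$ be uniform in $[0,2^{2J})$ and independent of $x$, and replace every $W_j$ by $W_j+\tau$. This leaves the joint law of the $X_j$ unchanged. For integers $i\leq2J$, let $\scrF_i$ be generated by $x$ and $\lfloor2^{-i}\tau\rfloor$. These $\sigma$-algebras decrease with $i$. Let $b\leq j<J$.

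For $i\geq j$, the variable $\EE[X_j\mid\scrF_i]$ has the law of $\xi(f)-\nu(f)$, where $f$ is the average of $\one_{W_j+\tau'}$ over $0\leq\tau'\leq2^i$. The function $f$ vanishes for $|t|>c2^{-j}$, and its supremum and its variation in $s$ are $O(2^{j-i})$. For $i\leq j$, the norm of $X_j-\EE[X_j\mid\scrF_i]$ is at most the supremum of $\|\xi(W_j)-\xi(W_j+\tau')\|_2$ over $|\tau'|\leq2^i$, and $\nu(W_j\triangle(W_j+\tau'))=O(2^{i-j})$. So \eqref{cov} gives
\begin{align*}
\|\EE[X_j\mid\scrF_i]\|_2^2&=O(2^{-\theta(i-j)})&&(i\geq j),\\
\|X_j-\EE[X_j\mid\scrF_i]\|_2^2&=O(2^{-(j-i)})&&(i\leq j).
\end{align*}
The projections $P_i=\EE[\,\cdot\mid\scrF_i]-\EE[\,\cdot\mid\scrF_{i+1}]$ are mutually orthogonal, and we obtain
\[
X_j=\EE[X_j\mid\scrF_{2J}]+\sum_{i<2J}P_iX_j,\qquad\|P_iX_j\|_2=O(2^{-\theta|i-j|/2}).
\]
The first term has norm $O(2^{-\theta J/2})$.

Put $M_a=\sum_{ab\leq i<(a+1)b}P_iY_a$. Read in order of decreasing $a$, these are martingale differences. Apart from the exponentially small terms, $Y_a-M_a$ is the sum of those $P_{j+l}X_j$ for which $j$ lies in $[ab,(a+1)b)$ and $j+l$ does not. For each $l$ and $a$ there are at most $|l|$ such terms. For fixed $l$ they are all orthogonal, also for different $a$. Summing over $l$, we find
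\[
\|Y_a-M_a\|_2=O(1),\qquad\Big\|\sum_{a\leq A}(Y_a-M_a)\Big\|_2=O(\sqrt A)=o(\sqrt J).
\]
Furthermore $\sum_a\EE|Y_a^2-M_a^2|=O(A\sqrt b)=o(J)$, so \eqref{slow} holds with $M_a$ in place of $Y_a$.

McLeish's theorem \cite[Theorem 2.3]{McLeish} states that the row sums of a martingale difference array are asymptotically standard normal, provided that the largest term is bounded in $\mathrm L^2$ and tends to $0$ in probability, and that the sum of squares tends to $1$ in probability. Applying it to $M_a/\sqrt{\kappa J}$ proves the theorem.
\end{proof}

\section{Extreme value laws}\label{secExtreme}

It remains to translate Theorem \ref{thmPoisson} into statements about distances.

\begin{proof}[Proof of Theorem \ref{thmPoint}]
Let $0<H'<H<H''$ and let $L$ be large. If the process \eqref{rescaled} has a point with $|\zeta|^m\leq H'$, then the minimum in the theorem is at most $H/L$, by \eqref{local}.

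Conversely, suppose that the minimum is at most $H/L$ and is attained at $s'$. By \eqref{local} there is $(s,v)\in\xi$ with $|s-s'|=o(1)$ and $|\zeta_{|s|}(v)|^m\leq H''$. The expected number of such points with $s\notin\scrC_{S,T}$ is $O(1/L)$, since $|s|^{-k}$ has bounded integral over the $\frac12$-neighbourhood of $\partial\scrC_{S,T}$.

The limit process has no point with $|\zeta|^m\leq H$ with probability $\exp(-\rho\omega V_mH)$. Now let $H',H''\to H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCusp}]
The horoballs are disjoint. By \eqref{buse}, the probability that $\pi x$ lies at depth greater than $D\geq0$ is therefore
\[
\nu\{\eta>\e^D(1+|z|^2)\}=\frac{\rho I_{n-1}}{n-1}\,\e^{-(n-1)D}.
\]
With \eqref{depth}, this shows that the limit in \eqref{Cy} is $C_y=\rho I_{n-1}\e^{(n-1)\ell_y}/(n-1)$.

The level to be exceeded tends to infinity uniformly in $s$, and the claimed limit is continuous in $H$. We may thus ignore the error term in \eqref{depth}. Put $E=\e^{(n-1)(H-\ell_y)}$. By \eqref{buse}, the event in the theorem becomes $\xi(\scrW)=0$, where
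\[
\scrW=\{\eta^{n-1}\Phi(s,w)>EL\},\qquad
\Phi(s,w)=\max_{s'\in\scrC_{S,T}}\frac{|s'|^{-k}}{(1+|w|^2+|s-s'|^2)^{n-1}} .
\]
Define $\scrW_0\subset\scrW$ in the same way, using $\Phi_0(s,w)=\one_{\scrC_{S,T}}(s)\,|s|^{-k}(1+|w|^2)^{1-n}$ in place of $\Phi$. Then
\[
\nu(\scrW\setminus\scrW_0)=\frac\rho{(n-1)EL}\iint(\Phi-\Phi_0)\,ds\,dw .
\]
We show that the integral is bounded. The range $|s|\leq4$ contributes $O(1)$, so let $|s|>4$.

If the maximum defining $\Phi$ is attained with $|s-s'|\leq|s|^{1/2}$, then
\[
\Phi(s,w)\leq(1+O(|s|^{-1/2}))\,|s|^{-k}(1+|w|^2)^{1-n}.
\]
The integral of $|s|^{-k}$ over those $s\notin\scrC_{S,T}$ that lie within $|s|^{1/2}$ of $\scrC_{S,T}$ is bounded. So this range contributes $O(1)$ to $\iint(\Phi-\Phi_0)$.

If instead $|s-s'|>|s|^{1/2}$, we use $|s|\leq|s'|(1+|s-s'|)$ to get
\[
\Phi(s,w)=O\big(|s|^{-k}(|w|^2+|s|)^{k/2+1-n}\big).
\]
Integration in $w$ gives $O(|s|^{-k-(n-1)/2})$, which is integrable over $|s|>4$. Hence $\nu(\scrW\setminus\scrW_0)=O(1/L)$.

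In the coordinates \eqref{rescaled}, $\scrW_0$ is the fixed set $\{t>H-\ell_y+\log(1+|w|^2)\}$, and $\nu$ is exactly the limiting intensity. Its mass is
\[
\nu(\scrW_0)=\frac{\rho\omega I_{m-1}}{(n-1)E}=\omega C_y\frac{I_{m-1}}{I_{n-1}}\,\e^{-(n-1)H}.
\]
As this is finite, the part of $\scrW_0$ outside a large box is negligible, uniformly in $L$. Theorem \ref{thmPoisson} gives $\lambda\{\xi(\scrW_0)=0\}\to\e^{-\nu(\scrW_0)}$, which completes the proof.
\end{proof}

For the modular surface, which has area $\pi/3$, the limit in \eqref{surface} is $\e^{-6H/\pi}$. If $y$ lies on the closed horocycle of length one, then $C_y=3/\pi$, and Theorem \ref{thmCusp} reads
\[
\lim_{T\to\infty}\lambda\Big\{x:\max_{1\leq s\leq T}\big(d_\scrY(y,\pi h_sx)-\log s\big)\leq H+\log\log T\Big\}=\exp\Big(-\frac3{\pi^2}\,\e^{-H}\Big).
\]
To first order, this has the same upper tail as the law expressed through Hall's distribution in \cite{MP}.

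\end{document}
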